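\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\theoremstyle{plain}
\newtheorem*{classificationTheorem}{Theorem~\ref{tClassification}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SEbar}{\overline{\SE_3}}
\newcommand{\from}{\leftarrow}
\newcommand{\betti}[1]{$\begin{matrix}#1\end{matrix}$}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}

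\begin{document}

\title[Hexapods with a small linear span: an elementary proof]{An elementary proof of the classification of hexapods with a small linear span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motion of a hexapod with one degree of freedom is a curve in~$\PP^{16}$, and its rotational part is a curve in~$\PP^3$. Graf von Bothmer, Gallet and Schicho determined the possible degrees, genera and Betti tables of the second curve when the span of the first one avoids the center of the projection. We give a short proof of their theorem. It uses neither computer algebra nor earlier classifications of space curves.
\end{abstract}

\maketitle

\section{Introduction} \label{sIntro}

A \emph{hexapod} consists of a base and a platform, joined by six legs of fixed length. Its configurations form a subset of the group~$\SE_3$ of direct isometries $v \mapsto Av+y$ of~$\RR^3$. Following \cite{Mourrain} and~\cite{GNS}, we embed this group via
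\[
	(A,y) \mapsto (A:x:y:r:h) := \bigl(A : -A^t y : y : \langle y,y \rangle : 1\bigr) \in \PP^{16} ,
\]
and write~$\SEbar$ for the Zariski closure of the image over~$\CC$. Each leg imposes a linear condition in these coordinates. So the motions of a hexapod with one degree of freedom are one-dimensional components of a linear section of~$\SEbar$.

Let $\hat\pi \colon \PP^{16} \dashrightarrow \PP^9$ be the projection to the coordinates~$(A:h)$, and let $\Lambda := \{A=0,\ h=0\}$ be its center. The image of~$\SEbar$ is a Veronese embedding of~$\PP^3$, which gives a morphism
\[
	\pi \colon \SEbar \setminus \Lambda \to \PP^3 .
\]
The image under~$\pi$ of a curve $D \subset \SEbar$ is its \emph{Euler curve}. Graf von Bothmer, Gallet and Schicho \cite[Theorem~6.2]{BGS} classified the Euler curves for which the linear span~$\langle D \rangle$ avoids~$\Lambda$. We prove their result in the following form.

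\begin{classificationTheorem}
Let $D \subset \SEbar$ be an irreducible curve with $\langle D \rangle \cap \Lambda = \emptyset$, and write $\codim \langle D \rangle = c+7$. Then $\pi$ maps $\langle D \rangle \cap \SEbar$ isomorphically onto a subscheme $X \subset \PP^3$, and at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\pi(D)$ appears in Table~\ref{tWith} or Table~\ref{tWithout}, in a row with this value of~$c$; if the row is marked~$(\ast)$, then $X$ is a complete intersection of a quadric and a quartic;
\item $X$ is a quadric surface, a quartic surface, or all of~$\PP^3$.
\end{enumerate}
In particular, (a) holds if $D$ is an irreducible component of $\langle D \rangle \cap \SEbar$.
\end{classificationTheorem}

Alternative~(b) is absent from the statement printed in~\cite{BGS}. The proof given there assumes that $\pi(D)$ is a component of~$X$, since this is hypothesis~(1) of \cite[Proposition~5.6]{BGS}. The assumption holds for every motion of a hexapod with one degree of freedom, and without it the printed statement is false; see Remark~\ref{rNecessary}. Our formulation contains what is proved in~\cite{BGS}, and also says what happens when the assumption is dropped. We do not discuss the existence results of \cite[Section~7]{BGS}.

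The original proof, which is the only one we know of, obtains the equations of~$\SEbar$ by computer algebra. For curves on no quadric it then relies on:
\begin{enumerate}[label=(\roman*)]
\item Naito's classification~\cite{Naito} of the resolutions of smooth space curves of degree at most~$6$. This rests on the regularity theorem of Gruson, Lazarsfeld and Peskine and on Castelnuovo's bound, and has to be extended to singular curves \cite[Appendix~A]{BGS}.
\item Generic initial ideals, the connectedness theorem of Gruson and Peskine~\cite{GP}, and Laudal's lemma~\cite{Laudal}, which bound the degree \cite[Appendix~B]{BGS}.
\end{enumerate}
None of this is needed here. The equations come from one identity between quaternions. A single count in a complete intersection of two binary cubics bounds degree and genus at the same time. Of the five curves on no quadric, two then have a linear resolution and one is determinantal, and the other two arise from determinantal curves by removing a $4$-secant line. Smooth and singular curves are treated together, and only textbook results are quoted.

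Several ideas are borrowed. From~\cite{BGS} we take the equations themselves, the substitution of quadrics for $x$, $y$, $r$, and the determinantal septic; in particular Lemma~\ref{lSyzygy} is a short form of \cite[Propositions~5.4 and~5.5]{BGS}. Lemma~\ref{lCount} combines Castelnuovo's method of plane sections with the algebraic form of the Cayley--Bacharach theorem, for which see~\cite{EGH}. The material on quadrics is classical, and so are the $4$-secant lines, one of which also occurs in Naito's argument. Finally, the cubics of Section~\ref{sCubics} are the coefficients of a distribution of degree~$2$ on~$\PP^3$. The singular schemes of such distributions are studied in \cite{CCJ} and~\cite{GJM}, where the degree bound~$7$ and the determinantal sextic and septic appear as well. We do not use these results.

Section~\ref{sEquations} derives the equations of~$\SEbar$ outside~$\Lambda$. Section~\ref{sQuadrics} deals with curves on a quadric, and Section~\ref{sCubics} with curves on no quadric. Section~\ref{sClassification} deduces the theorem.

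\begin{table}[ht]
\caption{Euler curves on a quadric, with degree~$d$, arithmetic genus~$g$, and type~$(a,b)$ as in Proposition~\ref{pQuadrics}.}
\label{tWith}
\small
\begin{tabular}{ccc|c|l}
\toprule
$c$ & $d$ & $g$ & Betti table & type \\ \midrule
$\ge 4$ & & & & plane curve \\ \midrule
3 & 3 & 0 & \betti{1&-&-\\-&3&2} & $(1,2)$ \\ \midrule
2 & 4 & 1 & \betti{1&-&-\\-&2&-\\-&-&1} & $(2,2)$ \\ \midrule
1 & 4 & 0 & \betti{1&-&-&-\\-&1&-&-\\-&3&4&1} & $(1,3)$ \\ \midrule
1 & 5 & 2 & \betti{1&-&-\\-&1&-\\-&2&2} & $(2,3)$ \\ \midrule
1 & 6 & 4 & \betti{1&-&-\\-&1&-\\-&1&-\\-&-&1} & $(3,3)$ \\ \midrule
1 & 5 & 0 & \betti{1&-&-&-\\-&1&-&-\\-&-&-&-\\-&4&6&2} & $(1,4)$ \quad $(\ast)$ \\ \midrule
1 & 6 & 3 & \betti{1&-&-&-\\-&1&-&-\\-&-&-&-\\-&3&4&1} & $(2,4)$ \quad $(\ast)$ \\ \midrule
1 & 7 & 6 & \betti{1&-&-\\-&1&-\\-&-&-\\-&2&2} & $(3,4)$ \quad $(\ast)$ \\ \midrule
1 & 8 & 9 & \betti{1&-&-\\-&1&-\\-&-&-\\-&1&-\\-&-&1} & $(4,4)$ \quad $(\ast)$ \\
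\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Euler curves on no quadric.}
\label{tWithout}
\small
\begin{tabular}{ccc|c|l}
\toprule
$c$ & $d$ & $g$ & Betti table & description \\ \midrule
0 & 5 & 0 & \betti{1&-&-&-\\-&-&-&-\\-&4&3&-\\-&1&2&1} & determinantal sextic minus a line \\ \midrule
0 & 5 & 1 & \betti{1&-&-&-\\-&-&-&-\\-&5&5&1} & elliptic quintic \\ \midrule
0 & 6 & 3 & \betti{1&-&-\\-&-&-\\-&4&3} & determinantal sextic \\ \midrule
0 & 6 & 2 & \betti{1&-&-&-\\-&-&-&-\\-&3&1&-\\-&1&3&1} & determinantal septic minus a line \\ \midrule
0 & 7 & 5 & \betti{1&-&-\\-&-&-\\-&3&1\\-&-&1} & determinantal septic \\
\bottomrule
\end{tabular}
\end{table}

\section{Equations of \texorpdfstring{$\SEbar$}{the closure of SE3}} \label{sEquations}

We identify $\CC^4$ with the complex quaternions $e = e_0 + e_1\mathbf{i} + e_2\mathbf{j} + e_3\mathbf{k}$, and $\CC^3$ with the pure ones. Set $h(e) := e\bar e = e_0^2+\dots+e_3^2$, and let $A(e)$ be the matrix of the map $v \mapsto e v \bar e$ on~$\CC^3$. Euler's parametrization $e \mapsto A(e)/h(e)$ identifies $\PP^3 \setminus \{h=0\}$ with~$\SO_3$. The entries of~$A(e)$, together with~$h(e)$, form a basis of the quadrics in~$e$. Thus
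\[
	\nu \colon \PP^3 \to \PP^9, \qquad e \mapsto \bigl(A(e):h(e)\bigr)
\]
is a Veronese embedding, and by definition $\pi = \nu^{-1} \circ \hat\pi$.

Let $W := \hat\pi^{-1}\bigl(\nu(\PP^3)\bigr)$, a closed subvariety of $\PP^{16} \setminus \Lambda$. Its points are of the form $\bigl(A(e):x:y:r:h(e)\bigr)$ with $e \neq 0$, and it is a vector bundle over~$\PP^3$ with fiber coordinates $x,y,r$. Define $P_0,\dots,P_3$ and~$F$ by
\begin{equation} \label{eqPF}
	ex+ye = P_0 + P_1\mathbf{i} + P_2\mathbf{j} + P_3\mathbf{k},
	\qquad
	F := \langle y,y \rangle - r\,h(e) .
\end{equation}
Up to sign, the~$P_i$ are the cubic Pfaffians of \cite[Proposition~2.8]{BGS}.

\begin{proposition} \label{pEquations}
We have $e_0P_0+\dots+e_3P_3 = 0$, and $\SEbar \setminus \Lambda$ is the subscheme of~$W$ defined by $P_0 = \dots = P_3 = F = 0$.
\end{proposition}

\begin{proof}
Set $u := x+y$ and $w := x-y$. Expanding $ex+ye$ gives
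\[
	\begin{pmatrix} P_0 \\ P_1 \\ P_2 \\ P_3 \end{pmatrix} = Ne,
	\qquad
	N := \begin{pmatrix}
		0 & -u_1 & -u_2 & -u_3 \\
		u_1 & 0 & w_3 & -w_2 \\
		u_2 & -w_3 & 0 & w_1 \\
		u_3 & w_2 & -w_1 & 0
	\end{pmatrix} .
\]
The map $(x,y) \mapsto N$ is an isomorphism onto the space of skew-symmetric matrices. In particular $e^tNe=0$, which is the first claim. For every $e \neq 0$, the solutions of $Ne=0$ are the skew-symmetric forms on $\CC^4/\CC e$, so they form a $3$-dimensional space. Hence the~$P_i$ define a subbundle $E \subset W$ of rank~$4$, the coordinate~$r$ being free. It is smooth and irreducible of dimension~$7$.

Let $V \subset E$ be the divisor $F=0$. Where $h \neq 0$, its equations read
\[
	x = -e^{-1}ye, \qquad r = \langle y,y \rangle / h ,
\]
so $V \cap \{h \neq 0\}$ is the embedded group~$\SE_3$ with its reduced structure. The locus $E \cap \{h=0\}$ is a vector bundle over a smooth quadric, hence irreducible of dimension~$6$. It is not contained in~$V$: it contains the point with $e = 1+\sqrt{-1}\,\mathbf{i}$, $y=-x=\mathbf{i}$ and $r=0$, at which $F=1$. All components of~$V$ have dimension~$6$, so $\SE_3$ is dense in~$V$. A divisor on a smooth variety has no embedded components, so $V$ is reduced and equals $\SEbar \setminus \Lambda$.
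\end{proof}

\section{Curves on a quadric} \label{sQuadrics}

\begin{notation}
Let $S := \CC[e_0,\dots,e_3]$. From now on $C \subset \PP^3$ is an integral, possibly singular, curve of degree~$d$ and arithmetic genus~$g$, and $I \subset S$ is its homogeneous ideal. For a graded $S$-module~$M$ we set $\beta_{i,j}(M) := \dim \Tor_i(M,\CC)_j$. The Betti table of~$C$ has the entry $\beta_{i,i+j}(S/I)$ in column~$i$ and row~$j$, counting from~$0$.
\end{notation}

We compute Betti numbers by means of two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item \label{fRegular} \emph{Linear resolutions} (\cite[Lecture~14]{Mumford}, \cite[Chapter~4]{Eis05}). Let $\sG$ be a coherent sheaf on~$\PP^3$ with $H^0(\sG(n))=0$ for $n<\rho$ and $H^i(\sG(\rho-i))=0$ for $i>0$. Then $H^i(\sG(n))=0$ for $i>0$ and $n \ge \rho-i$, and $M := \bigoplus_n H^0(\sG(n))$ has $\beta_{i,j}(M)=0$ unless $j=\rho+i$. The Betti numbers of~$M$ can therefore be read from its Hilbert series.
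\item \label{fAdd} \emph{Additivity.} Let $0 \to M' \to M \to M'' \to 0$ be exact, and assume that $\beta_{i,j}(M')\,\beta_{i+1,j}(M'')=0$ for all $i,j$. Then the connecting maps for~$\Tor$ vanish, so $\beta_{i,j}(M)=\beta_{i,j}(M')+\beta_{i,j}(M'')$.
\end{enumerate}

\begin{proposition} \label{pQuadrics}
Assume that $C$ is not planar and that $I$ contains a quadric $Q \neq 0$. Then there are integers $1 \le a \le b$, with $b \ge 2$, $d=a+b$ and $g=(a-1)(b-1)$, such that $M := I/(Q)$ has the minimal free resolution
\begin{align*}
	&0 \from M \from S(-b) \from S(-b-2) \from 0 && \text{if } a=b, \\
	&0 \from M \from S(-b)^{\delta+1} \from S(-b-1)^{2\delta} \from S(-b-2)^{\delta-1} \from 0 && \text{if } \delta := b-a>0.
\end{align*}
The Betti numbers of~$I$ are those of~$M$, with one more generator in degree~$2$. In particular, if $b \le 4$ then $C$ appears in Table~\ref{tWith}.
\end{proposition}

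\begin{proof}
The surface $\Sigma := V(Q)$ is irreducible, hence smooth or a cone over a smooth conic. Since $H^1(\sO_{\PP^3}(n-2))=0$ for all~$n$, we have $M = \bigoplus_n H^0\bigl(\sO_\Sigma(-C)(n)\bigr)$. So $M$ depends only on the divisor class of~$C$. For the class groups of quadrics see \cite[II, Exercise~6.5]{Hartshorne}.

If $\Sigma \cong \PP^1 \times \PP^1$, let $(a,b)$ be the bidegree of~$C$, with $a \le b$. Then $a \ge 1$, because $C$ is not a union of lines. For $a=b$ we get $M \cong (S/Q)(-b)$. For $\delta>0$, the K\"unneth formula shows that $\sO_\Sigma(-a,-b)$ satisfies~\ref{fRegular} with $\rho=b$, and the Hilbert series of~$M$ is
\[
	t^b \sum_{j \ge 0} (j+\delta+1)(j+1)\,t^j = t^b\,\frac{(\delta+1)-2\delta t+(\delta-1)t^2}{(1-t)^4} .
\]

If $\Sigma$ is a cone, its class group is generated by a ruling~$\ell$, and a plane section has class~$2\ell$. Thus $C \sim d\ell$. If $d=2b$, set $a:=b$; then again $M \cong (S/Q)(-b)$. If $d=2b-1$, set $a:=b-1$; then $M \cong \bigl(I_\ell/(Q)\bigr)(1-b)$. In suitable coordinates $Q=z_0z_2-z_1^2$ and $I_\ell=(z_0,z_1)$. The relations between $z_0$ and~$z_1$ modulo~$Q$ are freely generated by $(z_1,-z_0)$ and $(z_2,-z_1)$. This is the stated resolution for $\delta=1$.

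In all cases $b \ge 2$, as $I$ contains no linear form. The formula for~$g$ is adjunction if $\Sigma$ is smooth, and it carries over to the cone because the Hilbert series are the same. Finally, all syzygies of~$M$ have degree at least~$3$, so \ref{fAdd} applies to $0 \to S(-2) \to I \to M \to 0$.
\end{proof}

\section{Cubics with a linear syzygy} \label{sCubics}

Throughout this section we assume:
\begin{equation} \label{eqHyp} \tag{H}
	\begin{gathered}
	I_2=0, \text{ and there are cubics } P_0,\dots,P_3 \in I, \text{ not all zero,} \\
	\text{with } e_0P_0+\dots+e_3P_3=0.
	\end{gathered}
\end{equation}
We set $m := \dim I_3$. Since $I$ is prime and $I_2=0$, every nonzero cubic in~$I$ is irreducible. So any two independent cubics in~$I$ are coprime.

\begin{lemma} \label{lSyzygy}
We have $m \ge 3$. If $m=3$, then $I_3$ generates the ideal of an arithmetically Cohen--Macaulay curve $Z \supset C$ of degree~$7$ and arithmetic genus~$5$, with minimal free resolution
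\begin{equation} \label{eqSeptic}
	0 \from I_Z \from S(-3)^3 \from S(-4) \oplus S(-5) \from 0 .
\end{equation}
\end{lemma}

\begin{proof}
Express the~$P_i$ in a basis $G_1,\dots,G_n$ of their span. The coefficient matrix has rank~$n$, so the relation in~\eqref{eqHyp} becomes $l_1G_1+\dots+l_nG_n=0$ with independent linear forms~$l_j$. This is impossible for $n=1$. For $n=2$ it would make $G_1$ divide~$l_2$. Hence $m \ge n \ge 3$.

Let $m=3$, so that $n=3$. All syzygies of the regular sequence $l_1,l_2,l_3$ are Koszul syzygies. Therefore the~$G_j$ are the signed maximal minors of a matrix
\[
	\begin{pmatrix} l_1 & l_2 & l_3 \\ q_1 & q_2 & q_3 \end{pmatrix}, \qquad q_j \in S_2 .
\]
They are coprime, so they generate an ideal of codimension~$2$. By the Hilbert--Burch theorem \cite[Theorem~20.15]{Eis95}, this ideal is Cohen--Macaulay and has the resolution~\eqref{eqSeptic}. The Hilbert polynomial of~$Z$ at~$j$ is then $7j-4$.
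\end{proof}

The next lemma gives all the numerical bounds that we need.

\begin{lemma} \label{lCount}
We have $d \le 10-m$ and $g \le 2d-9$. If $d=10-m$, then $g=2d-9$.
\end{lemma}

\begin{proof}
Take independent $G_1,G_2 \in I_3$, and choose coordinates $z_0,\dots,z_3$ such that the line $z_2=z_3=0$ misses the curve $V(G_1,G_2)$. Then $B := S/(G_1,G_2,z_2,z_3)$ is a complete intersection of two binary cubics. It has Hilbert function $1,2,3,2,1$ and is Gorenstein \cite[Corollary~21.19]{Eis95}, so every nonzero ideal of~$B$ contains~$B_4$.

Let $T := S/(z_3)$, let $\bar I$ be the image of~$I$ in~$T$, and let $J$ be the saturation of~$\bar I$. Thus $J$ is the ideal of the plane section $C \cap \{z_3=0\}$, a scheme of length~$d$ on which $z_2$ vanishes nowhere. In particular $z_2$ is a nonzerodivisor on~$T/J$. Writing $K$ for the image of~$J$ in~$B$, we have $T/(J,z_2) = B/K$, and so
\begin{equation} \label{eqSum}
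	\dim (T/J)_n = \sum_{j \le n} \dim (B/K)_j \qquad \text{for all } n.
\end{equation}
Since $z_3 \notin I$ and $I_2=0$, no nonzero cubic in~$I$ is divisible by~$z_3$. Hence $\dim \bar I_3=m$, and
\[
	\sum_{j \le 3} \dim (B/K)_j = \dim (T/J)_3 \le 10-m < 8 = \sum_{j \le 3} \dim B_j .
\]
So $K$ contains a nonzero form of degree at most~$3$, and the ideal generated by this form contains~$B_4$. This has two consequences.
\begin{enumerate}
\item We have $(B/K)_j=0$ for $j \ge 4$. By~\eqref{eqSum}, $\dim (T/J)_n$ is constant for $n \ge 3$, hence equal to~$d$. In particular $d \le 10-m$.
\item The ideal~$K$ is generated in degrees at most~$3$. So is its preimage in $T/(z_2)$, which is $J/z_2J$. By Nakayama's lemma, so is~$J$.
\end{enumerate}
Now $z_3$ is a nonzerodivisor on~$S/I$, and $\dim (S/I)_2=10$. For large~$n$ we get
\[
	dn+1-g = \dim (S/I)_n = 10+\sum_{j=3}^n \dim (T/\bar I)_j = 10+d(n-2)+\sum_{j=3}^n \dim (J/\bar I)_j ,
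\]
that is,
\[
	2d-9-g = \sum_{j \ge 3} \dim (J/\bar I)_j \ge 0 .
\]
If $d=10-m$, then $\bar I_3=J_3$, and by~(2) the sum vanishes.
\end{proof}

Two more lemmas produce the Betti tables.

\begin{lemma} \label{lLinear}
Let $Z \subset \PP^3$ be a reduced curve of degree~$d'$ on no quadric, such that $h^0(\sO_Z(2))=10$ and $h^1(\sO_Z(1))=0$. Then $I_Z$ has the minimal free resolution
\[
	0 \from I_Z \from S(-3)^{10-d'} \from S(-4)^{15-2d'} \from S(-5)^{6-d'} \from 0 .
\]
\end{lemma}

\begin{proof}
The map $S_2 \to H^0(\sO_Z(2))$ is injective, hence bijective, so $H^1(\sI_Z(2))=0$. Moreover $H^2(\sI_Z(1))=H^1(\sO_Z(1))=0$ and $H^3(\sI_Z)=H^3(\sO_{\PP^3})=0$. Thus \ref{fRegular} applies to~$\sI_Z$ with $\rho=3$. It shows that the resolution is linear and that $\dim (S/I_Z)_n = \chi(\sO_Z(n)) = 10+d'(n-2)$ for $n \ge 2$. So the Hilbert series of~$S/I_Z$ is
\[
	\frac{1+2t+3t^2+(d'-6)t^3}{(1-t)^2} = \frac{1-(10-d')t^3+(15-2d')t^4-(6-d')t^5}{(1-t)^4} . \qedhere
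\]
\end{proof}

\begin{lemma} \label{lLine}
Let $L$ be a line, let $k$ be the length of $C \cap L$, and assume that $Z := C \cup L$ is arithmetically Cohen--Macaulay. Then $Z$ has arithmetic genus $g+k-1$, and
\[
	I/I_Z \cong (S/I_L)(-k) .
\]
If $k=4$ and $I_Z$ is generated by cubics with syzygies of degree at most~$5$, then the Betti table of~$C$ arises from that of~$Z$ by adding $(0,1,2,1)$ to row~$3$.
\end{lemma}

\begin{proof}
Since $\sI_C/(\sI_C \cap \sI_L) \cong (\sI_C+\sI_L)/\sI_L$, there is an exact sequence
\[
	0 \to \sI_Z \to \sI_C \to \sO_L(-k) \to 0 .
\]
Euler characteristics give the genus. As $H^1(\sI_Z(n))=0$ for all~$n$, global sections give the isomorphism. The module $(S/I_L)(-4)$ has the Koszul resolution $S(-4) \from S(-5)^2 \from S(-6)$, so the last claim follows from~\ref{fAdd}.
\end{proof}

\begin{proposition} \label{pCubics}
If \eqref{eqHyp} holds, then $C$ appears in Table~\ref{tWithout}.
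\end{proposition}

\begin{proof}
By Lemmas~\ref{lSyzygy} and~\ref{lCount} we have $0 \le g \le 2d-9$ and $d \le 10-m \le 7$. Hence $d \in \{5,6,7\}$. If $d=5$, then $g \in \{0,1\}$. If $d=6$, then either $m=3$, or $m=4$ and $g=3$. If $d=7$, then $m=3$. This leaves four cases.

\smallskip
\emph{Case 1: $(d,g)=(5,1)$ or $(6,3)$.}
A line bundle of degree greater than $2g-2$ on an integral curve has no~$H^1$, by Serre duality. So $h^1(\sO_C(1))=0$ and $h^0(\sO_C(2))=2d+1-g=10$. Lemma~\ref{lLinear} gives the second and third rows of the table.

\smallskip
\emph{Case 2: $(d,g)=(5,0)$.}
Here $C \cong \PP^1$, say with coordinates $s_0,s_1$, and $S_1$ restricts to a subspace~$U$ of codimension~$2$ in the binary quintics. The requirement $s_0f, s_1f \in U$ imposes four linear conditions on the $5$-dimensional space of binary quartics~$f$, so it has a solution $f \neq 0$. The two linear forms that restrict to $s_0f$ and~$s_1f$ define a line~$L$, and $C \cap L$ is the divisor of~$f$. Thus $k=4$. For $Z := C \cup L$, the exact sequences
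\[
	0 \to \sO_{\PP^1}(5n-4) \to \sO_Z(n) \to \sO_L(n) \to 0
\]
give $h^1(\sO_Z(1))=0$ and $h^0(\sO_Z(2))=7+3=10$. By Lemma~\ref{lLinear}, the ideal~$I_Z$ has the resolution $S(-3)^4 \from S(-4)^3$, so $Z$ is arithmetically Cohen--Macaulay. Lemma~\ref{lLine} gives the first row.

\smallskip
\emph{Case 3: $d=7$ and $m=3$.}
The septic~$Z$ of Lemma~\ref{lSyzygy} contains~$C$ and has no embedded or isolated points. So $C=Z$, which is the last row.

\smallskip
\emph{Case 4: $d=6$ and $m=3$.}
For the same reason, the septic is now the reduced union $Z = C \cup L$ of~$C$ and a line. By Lemma~\ref{lLine}, the number~$k$ is the smallest degree in which $I$ and~$I_Z$ differ. They agree up to degree~$3$, so $k \ge 4$.

Write $I_L=(z_0,z_1)$, and write the generators of~$I_Z$ as $G_j=\alpha_jz_0+\gamma_jz_1$ with quadrics $\alpha_j,\gamma_j$. Near a point $p \in L \setminus C$ the~$G_j$ generate the ideal of~$L$. Hence one of the quartics $\Delta := \alpha_i\gamma_j-\alpha_j\gamma_i$ does not vanish at~$p$, and so $\Delta \notin I_Z$. On the other hand
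\[
	z_1\Delta = \alpha_iG_j-\alpha_jG_i \in I ,
\]
and $z_1 \notin I$, so $\Delta \in I$. Therefore $k=4$. Lemma~\ref{lLine} and~\eqref{eqSeptic} give $g=2$ and the fourth row.
\end{proof}

\section{The Classification Theorem} \label{sClassification}

\begin{theorem} \label{tClassification}
Let $D \subset \SEbar$ be an irreducible curve with $\langle D \rangle \cap \Lambda = \emptyset$, and write $\codim \langle D \rangle = c+7$. Then $\pi$ maps $\langle D \rangle \cap \SEbar$ isomorphically onto a subscheme $X \subset \PP^3$, and at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\pi(D)$ appears in Table~\ref{tWith} or Table~\ref{tWithout}, in a row with this value of~$c$; if the row is marked~$(\ast)$, then $X$ is a complete intersection of a quadric and a quartic;
\item $X$ is a quadric surface, a quartic surface, or all of~$\PP^3$.
\end{enumerate}
In particular, (a) holds if $D$ is an irreducible component of $\langle D \rangle \cap \SEbar$.
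\end{theorem}

\begin{proof}
Since $\langle D \rangle$ avoids~$\Lambda$, the projection~$\hat\pi$ embeds it linearly in~$\PP^9$. Hence $C := \pi(D)$ is an integral curve, and $\hat\pi(\langle D \rangle)$ is the span of~$\nu(C)$. The linear equations of this span correspond to the quadrics in the ideal~$I$ of~$C$. So $\dim \langle D \rangle = 9-\dim I_2$, that is, $c=\dim I_2$.

On $\langle D \rangle$, the coordinates $x,y,r$ are linear functions of~$(A,h)$. Therefore $\langle D \rangle \cap W$ is the graph over~$V(I_2)$ of seven quadrics in~$e$. Substituting them for $x,y,r$ in~\eqref{eqPF} yields cubics $P_0,\dots,P_3 \in S$ and a quartic $F \in S$. By Proposition~\ref{pEquations}, they satisfy $\sum e_iP_i=0$, and $\pi$ maps $\langle D \rangle \cap \SEbar$ isomorphically onto
\[
	X = V(I_2,P_0,\dots,P_3,F) .
\]
As $C \subset X$, all these forms lie in~$I$. Assume now that (b) fails.

If $C$ is planar, then $c \ge 4$, which is the first row of Table~\ref{tWith}.

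Suppose that $C$ is not planar and $c \ge 1$, and pick a nonzero $Q \in I_2$. Since $X \neq V(Q)$, one of the equations of~$X$ is not a multiple of~$Q$. It has degree at most~$4$, so $b \le 4$ in Proposition~\ref{pQuadrics}, and $C$ appears in Table~\ref{tWith}. In the rows marked~$(\ast)$ we have $b=4$, so all forms of degree at most~$3$ in~$I$ are multiples of~$Q$. Then $X=V(Q,F)$ with $F \notin (Q)$, which is a complete intersection.

Suppose finally that $c=0$. Since $X \neq V(F)$, the~$P_i$ are not all zero. So \eqref{eqHyp} holds, and $C$ appears in Table~\ref{tWithout} by Proposition~\ref{pCubics}.

For the last statement, observe that in case~(b) no component of~$X$ is a curve.
\end{proof}

\begin{remark} \label{rNecessary}
Alternative~(b) cannot be omitted. Let $C \subset \PP^3$ be any integral curve, and consider the curve of rotations about the origin
\[
	D := \bigl\{ \bigl(A(e):0:0:0:h(e)\bigr) \mid e \in C \bigr\} \subset \SEbar .
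\]
Its span lies in $\{x=y=0,\ r=0\}$ and hence avoids~$\Lambda$, while $\pi(D)=C$. If $C$ is a smooth complete intersection of two cubics, then it is in neither table, and $X=\PP^3$.

This does not happen for a hexapod with one degree of freedom. Its motion~$D$ is a component of $\SEbar \cap H$, where $H$ is the linear space defined by the legs. Since $\langle D \rangle \subset H$, the curve~$D$ is also a component of $\SEbar \cap \langle D \rangle$, and so (a) holds whenever $\langle D \rangle$ avoids~$\Lambda$.
\end{remark}

\begin{thebibliography}{EGH96}

\bibitem[BGS20]{BGS}
H.-C. Graf von Bothmer, M.~Gallet, and J.~Schicho.
\newblock Hexapods with a small linear span.
\newblock arXiv:2012.05120, 2020.

\bibitem[CCJ16]{CCJ}
O.~Calvo-Andrade, M.~Corr\^ea, and M.~Jardim.
\newblock Codimension one holomorphic distributions on the projective three-space.
\newblock arXiv:1611.05849, 2016.

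\bibitem[EGH96]{EGH}
D.~Eisenbud, M.~Green, and J.~Harris.
\newblock Cayley--Bacharach theorems and conjectures.
\newblock {\em Bull. Amer. Math. Soc.}, 33(3):295--324, 1996.

\bibitem[Eis95]{Eis95}
D.~Eisenbud.
\newblock {\em Commutative algebra with a view toward algebraic geometry}.
\newblock Graduate Texts in Mathematics 150. Springer, 1995.

\bibitem[Eis05]{Eis05}
D.~Eisenbud.
\newblock {\em The geometry of syzygies}.
\newblock Graduate Texts in Mathematics 229. Springer, 2005.

\bibitem[GJM21]{GJM}
H.~Galeano, M.~Jardim, and A.~Muniz.
\newblock Codimension one distributions of degree 2 on the three-dimensional projective space.
\newblock arXiv:2102.09273, 2021.

\bibitem[GNS15]{GNS}
M.~Gallet, G.~Nawratil, and J.~Schicho.
\newblock Bond theory for pentapods and hexapods.
\newblock {\em J. Geom.}, 106(2):211--228, 2015.

\bibitem[GP78]{GP}
L.~Gruson and C.~Peskine.
\newblock Genre des courbes de l'espace projectif.
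\newblock In {\em Algebraic geometry (Troms\o, 1977)}, Lecture Notes in Math. 687, pages 31--59. Springer, 1978.

\bibitem[Har77]{Hartshorne}
R.~Hartshorne.
\newblock {\em Algebraic geometry}.
\newblock Graduate Texts in Mathematics 52. Springer, 1977.

\bibitem[Lau78]{Laudal}
O.~A. Laudal.
\newblock A generalized trisecant lemma.
\newblock In {\em Algebraic geometry (Troms\o, 1977)}, Lecture Notes in Math. 687, pages 112--149. Springer, 1978.

\bibitem[Mou96]{Mourrain}
B.~Mourrain.
\newblock Enumeration problems in geometry, robotics and vision.
\newblock In {\em Algorithms in algebraic geometry and applications}, Progr. Math. 143, pages 285--306. Birkh\"auser, 1996.

\bibitem[Mum66]{Mumford}
D.~Mumford.
\newblock {\em Lectures on curves on an algebraic surface}.
\newblock Annals of Mathematics Studies 59. Princeton University Press, 1966.

\bibitem[Nai02]{Naito}
H.~Naito.
\newblock Minimal free resolution of curves of degree 6 or lower in the 3-dimensional projective space.
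\newblock {\em Tokyo J. Math.}, 25(1):191--196, 2002.

\end{thebibliography}

\end{document}
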